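\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{The Critical Load for the Poisson Hypothesis\\ in Open Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider open multiclass networks of the mean-field type, with load $\rho$,
in which a customer needs on average at most $h$ services. For every service
discipline we prove the Poisson Hypothesis when $\rho\le c/\sqrt h$, where $c$
depends only on the ratio of the service rates. The result covers all initial
states of the Non-Linear Markov Process, as well as the finite networks. The
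order $1/\sqrt h$ is optimal: we construct networks of unit-rate servers with
$\rho=4/\sqrt h$ which oscillate forever, and whose servers stay correlated in
the stationary regime. In particular, the Poisson Hypothesis can fail at
arbitrarily low load.
\end{abstract}

\section{Introduction and results}

This paper is about the range of loads in which a large open queueing network
obeys the Poisson Hypothesis (PH). We determine how this range shrinks as the
routes of the customers get longer.

The hypothesis goes back to Kleinrock \cite{K}. For a network in which every
node is fed by many others, it predicts that

\begin{itemize}
\item the flow into a node is nearly Poissonian, and distinct nodes are nearly independent;

\item the rates of the flows settle down to constants, whatever the initial state;

\item the time needed for that does not grow with the network.
\end{itemize}

For symmetric closed networks with one class of customers PH was established in
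\cite{St,RS1,PRSV}. For open networks with one class per server it holds in the
whole underloaded range \cite{RS3}. Counterexamples were found in \cite{RS2},
for special service times, and in \cite{RSV1}, for a closed multiclass network
at high load. In \cite{RSV1} the limiting Non-Linear Markov Process (NLMP)
oscillates. The authors point out that the strongest counterexample would be one
where the stationary measures of the finite networks fail to converge to the
Poisson state, and they leave this question open.

Rybko, Shlosman and Vladimirov proved PH at low load for closed multiclass
networks in \cite{RSV2}, and treated open ones in \cite{RSV3}. The main theorem
of \cite{RSV3} says that for each basic network there is an $\varepsilon>0$ such
that the NLMP converges to its equilibrium if all input rates are below
$\varepsilon$ and the initial mean queue length is finite. The case of infinite
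mean is sketched there. No value of $\varepsilon$, no rate of convergence and no
statement about the finite networks is given. We know of no later improvement.

We work in the model of \cite{RSV3}. Let $\rho$ be the load, $h$ the maximal
expected number of services of a customer, and $\kappa\ge1$ the maximal service
rate of a customer who is alone, the lower bound on the service rates being $1$.
The precise definitions are in Section \ref{basic}. Our results are the following.

\begin{itemize}
\item If $\kappa^{3/2}\rho\sqrt h\le10^{-4}$, or if $\rho h\le10^{-4}$, then PH
holds (Theorem \ref{main}). The NLMP converges from every initial state, and
does so exponentially fast under a moment condition. The finite networks
approach the Poisson state uniformly in their size.

\item For every small $\rho$ there is a network with $\kappa=1$ and
$\rho\sqrt h=4$ for which PH fails (Theorem \ref{counter}). The failure is of
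the strongest kind mentioned above: it is seen in the stationary measures of the
finite networks.
\end{itemize}

Thus for every fixed $\kappa$ the critical load is of order $h^{-1/2}$
(Corollary \ref{crit}). We do not find the sharp constant, nor the optimal
dependence on $\kappa$. If $\kappa$ is not bounded, our results only place the
critical load between $10^{-4}/h$ and $4/\sqrt h$.

The square root has a simple origin. The coupling of \cite{RSV3} charges a
discrepancy between two processes with all its remaining services, up to $h$ of
them. But an encounter of two customers changes only their timing, not their
routes. After $k$ more exponential services, a shift in time is visible only
with probability of order $k^{-1/2}$, so the true charge is $\sqrt h$. In the
opposite direction, a discipline which favors the lagging customer turns the
customers into noisy Kuramoto rotators \cite{Ku,BGP}, and these synchronize when
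$\rho\sqrt h$ is large enough.

From \cite{RSV3} we borrow the use of the number of remaining services as a
Lyapunov function, and the splitting of the NLMP into two parts. We also use the
representation of a queue due to Loynes \cite{Lo}, and the standard method of
perturbed test functions. That a limit cycle can destroy stationary independence
although the fixed point is unique was shown, for a different mean-field model,
by Bena\"{\i}m and Le Boudec \cite{BL}.

Sections \ref{basic}--\ref{nlmp} describe the model. Section \ref{low} contains
the a priori bounds. The main theorem is stated in Section \ref{erg} and proved
there and in Section \ref{init}. Section \ref{viol}, which is independent of
that proof, contains the counterexample.

\section{Basic network}\label{basic}

\subsection{Queues}

Let $J$ be a finite set of classes. A configuration of the basic network $G$, or
a queue, is a finite word $x=(x_1,\dots,x_{|x|})$ in the alphabet $J$, listing
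the customers in the order of arrival. The set of all words, including the empty
one $\varnothing$, is $X$. We write $x\oplus j$ for $x$ with the letter $j$
appended, and $x\ominus r$ for $x$ with the $r$-th letter deleted.

\subsection{Markov dynamics}

External customers of class $j$ arrive in a Poisson flow of rate $\lambda_j$,
and $\lambda\ne0$. The $r$-th customer of $x$ is served at rate
$\gamma(x,r)\ge0$. These rates form the service discipline. They are arbitrary,
except that the total rate $\gamma(x)=\sum_r\gamma(x,r)$ lies between two
positive constants $\gamma_-$ and $\gamma_+$ for $x\ne\varnothing$. We choose the
unit of time so that $\gamma_-=1$:
\[
1\le\gamma(x)\le\gamma_+<\infty,\qquad x\ne\varnothing .
\]
Let $\gamma_j=\gamma((j))$ be the service rate of a lone customer of class $j$,
and put $\kappa=\max_j\gamma_j\le\gamma_+$.

A served customer of class $i$ gets class $j$ with probability $p_{ij}$, and
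leaves with the remaining probability. The matrix $P=(p_{ij})$ has spectral
radius less than $1$.

\subsection{The load}

Measures, and vectors of rates, are rows. The symbol $\|\cdot\|$ stands for the
$\ell^1$ norm and for the corresponding operator norm, and
$\langle\mu,\psi\rangle=\sum_x\mu(x)\psi(x)$. The expected number $h(i)$ of
services of a customer of class $i$ satisfies $\sum_jp_{ij}h(j)=h(i)-1$. We put
\[
h=\max_jh(j),\qquad v^*=\lambda(I-P)^{-1},\qquad
\rho=\|v^*\|=\sum_j\lambda_jh(j),
\]
and call $\rho$ the \emph{load}. Note that $\|\lambda\|\le\rho$.

\section{Mean-field networks}

The network $G_M$ consists of $M$ copies of $G$, each with its own external
flows. A served customer who stays in the network joins a copy chosen uniformly
among all $M$. This defines a Markov process $(x^1,\dots,x^M)$ on $X^M$, with
generator $\mathcal L_M$. Its empirical measure is
\[
\nu=\frac1M\sum_{m=1}^M\delta_{x^m}.
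\]
The stationary measure of $G_M$, when it exists, is denoted by $\pi_M$.

\section{Non-linear Markov process}\label{nlmp}

A single queue with Poisson inflows of rates $v=(v_j)$ has the generator
\[
L_v\psi(x)=\sum_jv_j\big(\psi(x\oplus j)-\psi(x)\big)
+\sum_r\gamma(x,r)\big(\psi(x\ominus r)-\psi(x)\big).
\]
A probability measure $\mu$ on $X$ determines the outflow and inflow rates
\[
u_j(\mu)=\sum_x\mu(x)\sum_{r:x_r=j}\gamma(x,r),\qquad v(\mu)=\lambda+u(\mu)P .
\]
The NLMP is the solution of
\begin{equation}
\dot\mu_t=F(\mu_t),\qquad F(\mu)=\mu L_{v(\mu)} .\label{eq}
\end{equation}
The rates are bounded, so $F$ is Lipschitz in $\ell^1$ and the solution exists
and is unique. For the same reason a finite exponential moment of $|x|$ stays
finite and can be differentiated in $t$. The drift of $\nu$ in $G_M$ equals
$F(\nu)$ up to an error $O(1/M)$ in $\ell^1$, caused by the customers who return
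to the copy they have just left.

Let $n_j$ be the mean number of customers of class $j$ under $\mu$, and put
\[
N=\|n\|,\qquad\alpha=1-\mu(\varnothing),\qquad a=\|v\|,\qquad
\eta=\langle\mu,2^{|x|}\ind_{x\ne\varnothing}\rangle .
\]
We also need the expected numbers of future services and of future arrivals of
the customers now present:
\[
Y=n(I-P)^{-1},\qquad Z=YP=Y-n,\qquad R=\|Z\|=\sum_jn_j(h(j)-1)\le hN .
\]
If $N<\infty$, then $\dot n=v-u=\lambda+u(P-I)$. Hence $\dot N\le\rho$, and
\begin{equation}
\dot Z=v^*-v,\qquad\dot R=\rho-a .\label{ZR}
\end{equation}

\section{Processes with low inflows}\label{low}

In Sections \ref{low}--\ref{init} we assume that at least one of the following
conditions holds:
\[
\text{(I)}\quad\kappa^{3/2}\rho\sqrt h\le10^{-4},\qquad\qquad
\text{(II)}\quad\rho h\le10^{-4}.
\]
We call a solution of (\ref{eq}) \emph{tame} if it is defined for all
$t\in\mathbb R$ and $\sup_t\langle\mu_t,e^{\theta|x|}\rangle<\infty$ for some
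$\theta>0$. The plan is to show that there is only one tame solution, and that
it attracts all the others.

\subsection{Bounds for a single queue}

\begin{lemma}\label{queue}
Let $\mu_t$ be a tame solution.

(a) Suppose that for some $t$, $\sigma\ge0$ and $b<1$
\begin{equation}
\int_s^ta\le\sigma+b(t-s)\quad\text{for all }s\le t .\label{flow}
\end{equation}
Then under $\mu_t$ the length $|x|$ is stochastically dominated by the sum of a
Poisson variable with mean $\sigma$ and an independent geometric variable $\xi$
with $\Pr(\xi\ge k)=b^k$. In particular $N(t)\le\sigma+b/(1-b)$.

(b) Suppose that (\ref{flow}) holds for every $t$ with $\sigma=b=1/10$. Then
there is a random variable $\tau\ge0$ with $\E\tau\le4$ such that
$n_j(t)\le\E\int_{t-\tau}^tv_j$ for all $j$ and $t$.
\end{lemma}

\begin{proof}
Realize $\mu_t$, $t\ge t_0$, as the law of a queue $x(t)$ with Poisson inflows of
rates $v(t)$. Let $\mathcal A(s,t]$ be the number of arrivals in $(s,t]$. Since
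$\gamma(x)\ge1$, we can include in the construction an independent Poisson
process $\mathcal S$ of rate $1$, at each point of which a non-empty queue loses
a customer. Then
\[
|x(t)|\le\max\Big\{|x(t_0)|+\mathcal A(t_0,t]-\mathcal S(t_0,t],\
\sup_{t_0\le s\le t}\big(\mathcal A(s,t]-\mathcal S(s,t]\big)\Big\}.
\]

(a) The first term tends to $-\infty$ in probability as $t_0\to-\infty$. Write
$\mathcal A(s,t]=\Pi(\int_s^ta)$ with a Poisson process $\Pi$ of rate $1$. The
second term is at most
\[
\Pi(\sigma)+\sup_{r\ge0}\big(\Pi(\sigma+br)-\Pi(\sigma)-\mathcal S(t-r,t]\big).
\]
The last supremum is the maximum of a simple random walk with rates $b$ up and
$1$ down, so it has the law of $\xi$.

(b) By (a), $\langle\mu_s,2^{|x|}\rangle\le\frac98e^{0.1}$. A customer who
arrives at time $s=t-r$ finds a queue with law $\mu_s$, and the later arrivals are
independent of this customer. The customer can be present at time $t$ only if the
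queue stays non-empty, which forces $|x(s-)|+\mathcal A(s,t]-\mathcal S(s,t]\ge0$.
By the exponential Markov inequality with base $2$, this has probability at most
\[
\tfrac98e^{0.1}\cdot e^{0.1+0.1r}\cdot e^{-r/2}\le1.4\,e^{-0.4r}.
\]
Define $\tau$ by $\Pr(\tau>r)=\min(1,1.4e^{-0.4r})$. Then
$\E\tau=(1+\ln1.4)/0.4<4$. By the same estimate, the contribution to $n(t)$ of
the customers present at $t_0$ vanishes as $t_0\to-\infty$. Therefore
$n_j(t)\le\int_0^\infty v_j(t-r)\Pr(\tau>r)\,dr$, which is the claim.
\end{proof}

\subsection{Bounds for the NLMP}

The Lyapunov argument of \cite{RSV3} bounds the fraction of busy queues by a
multiple of $\rho h$, which is useless when $\rho$ is of order $h^{-1/2}$. The
next lemma removes the factor $h$.

\begin{lemma}\label{apriori}
Every tame solution satisfies $N(t)\le4\rho$ and $\eta(t)\le12\rho$ for all $t$.
\end{lemma}

\begin{proof}
A bar will denote the supremum over $t\in\mathbb R$, taken coordinatewise for vectors.

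\emph{Step 1: $\bar R\le2\rho h$.} By (\ref{ZR}),
\begin{equation}
\int_s^ta=\rho(t-s)+R(s)-R(t).\label{inta}
\end{equation}
So Lemma \ref{queue}(a) gives $R(t)\le hN(t)\le h\big(\bar R-R(t)+2\rho\big)$.
Now let $R(t)$ approach $\bar R$.

\emph{Step 2: (\ref{flow}) holds for all $t$ with $\sigma=b=1/10$.} Under (II)
this follows from (\ref{inta}) and Step 1. Assume (I), and put
$\beta=\rho\sqrt h$. Given $t$, let $t'\le t$ maximize $R(s)+\beta s$ over
$s\le t$. Then $t-t'\le\bar R/\beta$. By (\ref{inta}), the bound (\ref{flow})
holds at the time $t'$ with $\sigma=0$ and $b=2\beta$, so $N(t')\le3\beta$. Since
$\dot N\le\rho$,
\[
N(t)\le3\beta+\rho\cdot2\rho h/\beta=5\beta .
\]
Thus $\kappa\bar N\le5\cdot10^{-4}$. Let $q=\sum_{|x|\ge2}\gamma(x)\mu_t(x)$. We
have $a\le\rho+\kappa\alpha+q$ and $\frac d{dt}(N-\alpha)=a\alpha-q$. Eliminating
$q$ and integrating, we get
\[
(1-\bar N)\int_s^ta\le(\rho+\kappa\bar N)(t-s)+\bar N,
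\]
which is more than we need.

\emph{Step 3: $\bar N\le4\rho$.} By Lemma \ref{queue}(b) and (\ref{ZR}),
$n(t)\le4v^*+\bar Z-Z(t)$ coordinatewise. Hence $\bar Y\le4v^*+\bar YP$, and by
iteration $\bar Y\le4v^*(I-P)^{-1}$. The column $(I-P)\ind$ of exit probabilities
is non-negative. Therefore $N=Y(I-P)\ind\le4v^*\ind=4\rho$.

\emph{Step 4: $\bar\eta\le12\rho$.} By Step 2 and Lemma \ref{queue}(a),
$\bar\eta<\infty$. Let
\[
w(x)=\max(2^{|x|}-2,0),
\]
so that $\eta=\langle\mu,w\rangle+2\alpha$. From (\ref{eq}),
\begin{equation}
\frac d{dt}\langle\mu_t,w\rangle
=a\eta-\frac12\sum_{|x|\ge2}\gamma(x)2^{|x|}\mu_t(x)
\le a\eta-\frac12\langle\mu_t,w\rangle .\label{wdot}
\end{equation}
So $\langle\mu_t,w\rangle\le\bar\eta\int_{-\infty}^ta(s)e^{-(t-s)/2}ds\le
0.3\,\bar\eta$, by Step 2 and integration by parts. Hence
$\bar\eta\le2\bar N/0.7\le12\rho$.
\end{proof}

\subsection{Stationary states of the NLMP}

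For any network with $\rho<1$, the length of the queue with generator $L_{v^*}$
is dominated by that of an $M/M/1$ queue with load $\rho$. So this queue has a
unique stationary law $\mu^*$, and $\mu^*$ has an exponential moment. The balance
of flows gives $u(\mu^*)=v^*$, whence $v(\mu^*)=\lambda+v^*P=v^*$. Thus
$\mu_t\equiv\mu^*$ is a tame solution. It is the state predicted by PH.

\section{Ergodicity of the NLMP with low inflow}\label{erg}

\subsection{The main Theorem}

\begin{theorem}\label{main}
Suppose that $\kappa^{3/2}\rho\sqrt h\le10^{-4}$ or $\rho h\le10^{-4}$.

(i) For every probability measure $\mu_0$ on $X$ we have
$\|\mu_t-\mu^*\|\to0$ as $t\to\infty$.

(ii) If $\langle\mu_0,2^{|x|}\rangle<\infty$, then
$\|\mu_t-\mu^*\|=O(e^{-t/(12h)})$.

(iii) Each $G_M$ has a unique stationary measure $\pi_M$, and
$\E_{\pi_M}\|\nu-\mu^*\|\to0$ as $M\to\infty$. Moreover, for every $k_0$ we have
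$\E\|\nu_t-\mu^*\|\to0$ as $\min(t,M)\to\infty$, uniformly over the initial
configurations with all queues of length at most $k_0$.
\end{theorem}

By exchangeability, (iii) implies that under $\pi_M$ any fixed number of copies
are asymptotically independent with law $\mu^*$. It also implies that the
intensities $v(\nu)$ of the flows into a copy converge to the constants $v^*$.

\subsection{A lone customer}

Let $\Gamma=\operatorname{diag}(\gamma_j)$. The matrix $A=\Gamma(P-I)$ generates
the motion of a customer who never meets another one. The following standard
smoothing estimate is the source of the square root.

\begin{lemma}\label{lone}
We have $\|e^{tA}\|\le3e^{-t/(3h)}$ and
\[
\int_0^\infty e^{t/(12h)}\|Ae^{tA}\|\,dt\le27\sqrt{\kappa h}.
\]
\end{lemma}

\begin{proof}
The norm $\|e^{tA}\|$ is the largest probability for a lone customer to survive
until time $t$. The mean lifetime is at most $h$, so this probability is at most
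$1/e$ for $t=eh$. Submultiplicativity gives the first bound.

The matrix $Q=I+A/\kappa$ is substochastic, and $e^{tA}=\E\,Q^\Pi$, where $\Pi$
is Poisson with mean $\kappa t$. Differentiating in $t$, we get
$Ae^{tA}=\E[(\Pi/t-\kappa)Q^\Pi]$. Hence $\|Ae^{tA}\|\le\sqrt{\kappa/t}$, and
\[
\|Ae^{tA}\|\le\|Ae^{tA/2}\|\,\|e^{tA/2}\|\le3\sqrt{2\kappa/t}\;e^{-t/(6h)} .
\]
The integral is therefore at most $3\sqrt{24\pi\kappa h}$.
\end{proof}

\subsection{Proof of stability}

\begin{lemma}\label{contr}
There is a constant $C$, depending only on the network, such that every solution
with $\eta(t)\le12\rho$ for all $t\ge0$ satisfies
\[
\|\mu_t-\mu^*\|\le Ce^{-t/(12h)}\langle|\mu_0-\mu^*|,2^{|x|}\rangle .
\]
Consequently, $\mu^*$ is the only tame solution.
\end{lemma}

\begin{proof}
The last claim follows from the first one and Lemma \ref{apriori}, by sending the
initial time to $-\infty$.

Put $\delta=\mu_t-\mu^*$, and let $\delta n,\delta u,\delta v$ be the
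corresponding differences of $n,u,v$. Then $\delta v=\delta u\,P$ and
$\dot\delta=\delta L_{v^*}+\mu_t(L_v-L_{v^*})$. Multiply the $x$-th equation by
the sign of $\delta(x)$ and by a weight $\psi(x)$, where
$0\le\psi\le\mathrm{const}\cdot2^{|x|}$. The off-diagonal entries of $L_{v^*}$
are non-negative, so summation gives, for almost all $t$,
\begin{equation}
\frac d{dt}\langle|\delta|,\psi\rangle\le\langle|\delta|,L_{v^*}\psi\rangle
+\sum_j|\delta v_j|\,\langle\mu_t,\psi(\cdot\oplus j)+\psi\rangle .\label{kato}
\end{equation}
Introduce
\[
y=\sum_j|\delta((j))|,\qquad\hat y=\sum_j\gamma_j|\delta((j))|,\qquad
D=\sum_{|x|\ge2}\gamma(x)2^{|x|}|\delta(x)| .
\]
Then
\begin{equation}
y\le\hat y\le\kappa y,\qquad\|\delta v\|\le\|\delta u\|\le\hat y+D/4,\qquad
y\le\|\delta n\|+D/2 .\label{elem}
\end{equation}

\emph{Case (I).} Take $\psi=w$, and let $W=\langle|\delta|,w\rangle\le D$. The
function $L_{v^*}w$ vanishes at $\varnothing$, equals $2\rho$ for $|x|=1$, and is
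at most $-(\frac12-\rho)\gamma(x)2^{|x|}$ for $|x|\ge2$. Also
$\langle\mu_t,w(\cdot\oplus j)+w\rangle\le3\eta\le36\rho$. So (\ref{kato}) and
(\ref{elem}) give
\[
\dot W\le-(\tfrac12-10\rho)D+38\kappa\rho\,y\le-\tfrac13D+38\kappa\rho\|\delta n\| .
\]
Let $\sigma=1/(12h)$. Fix $T$, and put
\[
I_D=\int_0^Te^{\sigma t}D\,dt,\qquad I_n=\int_0^Te^{\sigma t}\|\delta n\|\,dt .
\]
Since $\sigma W\le D/12$, we obtain
\begin{equation}
e^{\sigma T}W(T)+\tfrac14I_D\le W(0)+38\kappa\rho\,I_n .\label{one}
\end{equation}

Next, let $f=\delta u\,\Gamma^{-1}-\delta n$. The queues of length one cancel in
$f$, so
\[
\|f\|\le\sum_{|x|\ge2}(\gamma(x)+|x|)\,|\delta(x)|\le D .
\]
We have $\frac d{dt}\delta n=\delta u\,(P-I)=(\delta n+f)A$, that is,
\begin{equation}
\delta n(t)=\delta n(0)e^{tA}+\int_0^tf(s)\,Ae^{(t-s)A}\,ds .\label{duh}
\end{equation}
Note that $f$ enters only through the product $fA$. This is how the fact that
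encounters do not change the routes is used. Lemma \ref{lone} yields
\begin{equation}
I_n\le12h\|\delta n(0)\|+27\sqrt{\kappa h}\;I_D .\label{two}
\end{equation}
By (I), $38\cdot27\,\kappa^{3/2}\rho\sqrt h<\frac18$. Hence (\ref{one}) and
(\ref{two}) bound $I_D$ and $e^{\sigma T}W(T)$ by
$C(W(0)+\|\delta n(0)\|)$, uniformly in $T$. The same bound for
$e^{\sigma T}\|\delta n(T)\|$ follows from (\ref{duh}), because
$\|Ae^{tA}\|\le6\kappa e^{-t/(3h)}$. Finally, $\delta$ has total mass zero, so
$\|\delta\|\le2\sum_{x\ne\varnothing}|\delta(x)|\le2\|\delta n\|+3W$.

\emph{Case (II).} Take $\psi(\varnothing)=0$, $\psi((j))=h(j)$, and
$\psi(x)=h2^{|x|}$ for $|x|\ge2$. Let $\Psi=\langle|\delta|,\psi\rangle$. We have
$L_{v^*}\psi(\varnothing)\le\rho h$ and $L_{v^*}\psi((j))\le4\rho h-\gamma_jh(j)$,
while $L_{v^*}\psi(x)\le-(\frac12-\rho)h\gamma(x)2^{|x|}$ for $|x|\ge2$. Also
$|\delta(\varnothing)|\le y+D/4$. The last sum in (\ref{kato}) is at most
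$\sum_j|\delta v_j|h(j)+36\rho h\|\delta v\|$, and
\[
\sum_j|\delta v_j|h(j)\le\sum_i|\delta u_i|(h(i)-1)
\le\sum_i\gamma_i|\delta((i))|(h(i)-1)+hD/4 .
\]
Adding up, and using $\Psi\le hy+hD$, we get
\[
\dot\Psi\le-(1-41\rho h)\hat y-(\tfrac14-11\rho)hD\le-\Psi/(5h).
\]
It remains to note that $\|\delta\|\le2\Psi$.
\end{proof}

\section{Arbitrary initial states and finite networks}\label{init}

\subsection{Exponential moments}

For $\theta>0$ put $\mathcal E(\mu)=\langle\mu,e^{\theta|x|}\rangle$ and
$V(\mu)=e^{\theta R(\mu)}\mathcal E(\mu)$. By Jensen's inequality,
$\mathcal E\le V\le\mathcal E^{h+1}$ on probability measures. Let $V_0=4\cdot5^h$.

\begin{lemma}\label{mom}
There is a $\theta>0$, depending only on the network, with the following properties.

(a) For all $M$ we have $\mathcal L_MV(\nu)\le-\frac\theta4(V(\nu)-V_0)$.

(b) If $\mathcal E(\mu_0)<\infty$, then $V(\mu_t)\le\max(V(\mu_0),V_0)$ for all $t\ge0$.

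(c) For every $\mu_0$ and every $l$,
$\limsup_{t\to\infty}\langle\mu_t,e^{\theta\min(|x|,l)}\rangle\le V_0$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on the network.

(a) We have $V(\nu)=\frac1M\sum_me^{\theta Q_m}$, where $Q_m=|x^m|+R(\nu)$. The
drifts of $|x^m|$ and of $R(\nu)$ are $a(\nu)-\gamma(x^m)$ and $\rho-a(\nu)$. So
the drift of $Q_m$ is $\rho-\gamma(x^m)$. The transitions involving the copy $m$
have total rate at most $C$ and change $Q_m$ by at most $C$. The others have
total rate at most $CM$ and change $Q_m$ by at most $C/M$. Hence, for small $\theta$,
\[
\mathcal L_Me^{\theta Q_m}\le\theta e^{\theta Q_m}\big(\rho+C\theta-\gamma(x^m)\big)
\le\theta e^{\theta Q_m}\big(\ind_{x^m=\varnothing}-\tfrac12\big).
\]
Averaging over $m$, we bound $\mathcal L_MV$ by
\begin{equation}
\theta e^{\theta R}(1-\mathcal E/2)=-\tfrac\theta4V+\theta e^{\theta R}(1-\mathcal E/4).
\label{drift}
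\end{equation}
The last term is positive only if $\mathcal E<4$, and then
$e^{\theta R}\le e^{\theta hN}\le5^h$.

(b), (c) Write $\mu_0=\mu_0'+\mu_0''$ with non-negative summands, where
$\mathcal E(\mu_0')<\infty$ and the mass $\beta$ of $\mu_0''$ is small. In (b) take
$\beta=0$. Let both parts evolve under $L_{v(\mu_t)}$, so that
$\mu_t=\mu_t'+\mu_t''$. The outflow of $\mu_t''$ is at most $\beta\gamma_+$.
Therefore $R=R(\mu_t')$ and $\mathcal E=\mathcal E(\mu_t')$ satisfy
\[
\dot R\le\rho-a+\beta\gamma_+h,\qquad
\dot{\mathcal E}\le a(e^\theta-1)\mathcal E-(1-e^{-\theta})(\mathcal E-1).
\]
Since $a\le\rho+\gamma_+$, for small $\theta$ and $\beta$ the derivative of
$V(\mu_t')$ is again bounded by (\ref{drift}). If $\mathcal E<4$, Jensen's
inequality for $\mu_t'+\beta\delta_\varnothing$ gives $e^{\theta R}\le5^h$. So
$\dot V\le-\frac\theta4(V-V_0)$, which proves (b). It also bounds the upper limit
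in (c) by $V_0+\beta e^{\theta l}$, and $\beta$ can be taken arbitrarily small.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

(i) Let $t_k\to\infty$. The functions $t\mapsto\mu_{t_k+t}$ are uniformly
Lipschitz. By Lemma \ref{mom}(c), for each $t$ their values form a tight
sequence, whose limit points satisfy $\mathcal E\le V_0$. So a subsequence
converges in $\ell^1$, locally uniformly in $t\in\mathbb R$, to a tame solution.
By Lemma \ref{contr} this solution is $\mu^*$, and (i) follows. The same argument,
with initial measures depending on $k$ and with Lemma \ref{mom}(b), shows that
for every $c$
\begin{equation}
\epsilon_c(T):=\sup\{\|\mu_T-\mu^*\|:\ \mathcal E(\mu_0)\le c\}\to0
\quad\text{as }T\to\infty .\label{unif}
\end{equation}

(ii) By (i), $a(t)\to\rho$ and $\limsup\alpha(t)\le\rho$. Then (\ref{wdot}) gives
$\limsup\eta(t)\le2\rho+2\rho^2/(\frac12-\rho)<12\rho$. So Lemma \ref{contr}
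applies from some moment on.

(iii) The empty configuration can be reached from every other one, and $V$ has
finite sublevel sets in $X^M$. By Lemma \ref{mom}(a) and Foster's criterion,
$\pi_M$ exists, is unique, and $\E_{\pi_M}V\le V_0$. For both kinds of initial
states in (iii) we thus have $\E\,\mathcal E(\nu_t)\le C$, uniformly in $t$ and $M$.

Fix $T$, let $t\ge T$, and let $\mu_s$ be the NLMP started from $\nu_{t-T}$. For
$s\le T$,
\[
\nu_{t-T+s}=\nu_{t-T}+\int_0^sF(\nu_{t-T+r})\,dr+O(T/M)+\xi_s,
\]
where $\xi_s$ is a martingale. Let $Mq(x)$ be the expected number of times a copy
enters or leaves the state $x$ during $[t-T,t]$. Estimating the variation and the
variance of $\xi_s(x)$, we get
\[
\E|\xi_s(x)|\le C\min\big(q(x),\sqrt{q(x)/M}\big),\qquad
\sum_{|x|\ge l}q(x)\le CTe^{-\theta l}.
\]
So $\sup_{s\le T}\E\|\xi_s\|\to0$ as $M\to\infty$, uniformly in $t$ and in the
initial state. By Gronwall's lemma the same is true of $\E\|\nu_t-\mu_T\|$. Hence
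\[
\E\|\nu_t-\mu^*\|\le o(1)+\epsilon_c(T)+2C/c .
\]
By (\ref{unif}) this is small if we take $c$, then $T$, then $M$ large.
\ \rule{0.5em}{0.5em}

\section{Violation of the Poisson Hypothesis at low load}\label{viol}

\subsection{The network}

Given a small $\rho>0$, put
\[
K=\lceil4\pi/\rho\rceil,\qquad\varphi=2\pi/K,\qquad
\omega=e^{\mathrm i\varphi},\qquad\varepsilon=\rho^2/16 .
\]
The basic network is a single server, with $J=\mathbb Z/K\mathbb Z$ and
$\lambda_j=\rho\varepsilon/K$. A served customer of class $j$ gets class $j+1$
with probability $1-\varepsilon$, and leaves otherwise. The server works at total
rate $1$. It is shared equally among the customers present, unless there are
exactly two of them. In that case
\[
\gamma((j,l),1)=\frac{1+\sin\varphi(l-j)}2,\qquad
\gamma((j,l),2)=\frac{1-\sin\varphi(l-j)}2 .
\]
Thus $\gamma_+=\kappa=1$, the load is $\rho$, and $h=1/\varepsilon=16/\rho^2$. Let
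\[
\Omega(\mu)=\sum_j\mu((j))\,\omega^j .
\]
The network is invariant under the rotation $j\mapsto j+1$, so $\Omega(\mu^*)=0$.

\begin{theorem}\label{counter}
For all sufficiently small $\rho$ the above network, for which $\rho\sqrt h=4$,
has the following properties.

(i) There is an initial measure with geometric queue length such that
$|\Omega(\mu_t)|\ge\rho/70$ for all $t\ge0$, and $\mu_t$ has no limit.

(ii) Each $G_M$ has a unique stationary measure $\pi_M$, and
\[
\pi_M\big(|\Omega(\nu)|\ge\rho/70\big)\to1\quad\text{as }M\to\infty .
\]
In particular, two given servers are not asymptotically independent under $\pi_M$.
\end{theorem}

Let $\rho_c(h,\kappa)$ be the supremum of those $r$ for which statements (i) and
(iii) of Theorem \ref{main} hold for all networks with load at most $r$ and with
the other two parameters at most $h$ and $\kappa$. Theorems \ref{main} and
\ref{counter} give the following.

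\begin{corollary}\label{crit}
For all $\kappa\ge1$ and all $h$ larger than an absolute constant,
\[
10^{-4}\max\Big(\frac1{\kappa^{3/2}\sqrt h},\frac1h\Big)\le\rho_c(h,\kappa)\le\frac4{\sqrt h}.
\]
\end{corollary}

In the rest of the paper $C,C_0,C_1,C_2$ and the constants in $O(\cdot)$ are
absolute, and $\rho$ is small enough.

\subsection{The order parameter}

Put
\[
f_k(x)=\sum_r\omega^{kx_r},\qquad g_k(x)=\sum_r\gamma(x,r)\omega^{kx_r},\qquad
p_k=g_k-f_k,\qquad z_k=\langle\mu,f_k\rangle .
\]
Note that $p_k(x)=0$ for $|x|\le1$, and $|z_k|\le z_0=N$. For $k=1,2$ the routing
rule gives
\begin{equation}
\langle F(\mu),f_k\rangle=b_k\langle\mu,g_k\rangle,\qquad
b_k=(1-\varepsilon)\omega^k-1 .\label{zk}
\end{equation}
Since $\varphi=\rho/2+O(\rho^2)$,
\begin{equation}
b_k=\frac{\mathrm ik\rho}2+O(\rho^2),\qquad
\re b_k=-\Big(\frac{k^2}8+\frac1{16}\Big)\rho^2+O(\rho^3).\label{bk}
\end{equation}

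To eliminate the pairs and the triples from (\ref{zk}) we add a bounded corrector
$\chi_k$. It vanishes unless $|x|\in\{2,3\}$, and is defined there recursively by
\[
\chi_k(x)=p_k(x)+\sum_r\gamma(x,r)\chi_k(x\ominus r).
\]
Define the linear functionals
$\zeta_k(\mu)=\rho^{-1}\langle\mu,f_k+b_k\chi_k\rangle$, $k=1,2$, and put
\[
r_1=|\zeta_1|,\qquad r_2=(|\zeta_2|^2+\rho^2)^{1/2},\qquad\Theta=r_1-r_2/32 .
\]
Let $e_1=\zeta_1/r_1$ (or $e_1=1$ if $r_1=0$) and $e_2=\zeta_2/r_2$, both
evaluated at $\mu$. The linearization of $\Theta$ at $\mu$ is
\[
\ell_\mu(\Delta)=\re\big(\bar e_1\zeta_1(\Delta)\big)
-\tfrac1{32}\re\big(\bar e_2\zeta_2(\Delta)\big).
\]
The function $r_1$ is convex, and the Hessian of $r_2$ as a function of $\zeta_2$
has norm at most $1/\rho$. Hence
\begin{equation}
\Theta(\mu+\Delta)\ge\Theta(\mu)+\ell_\mu(\Delta)-|\zeta_2(\Delta)|^2/\rho .\label{lin}
\end{equation}

We call a probability measure $\mu$ \emph{regular} if
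\[
|\alpha-\rho|\le\rho/100,\qquad\mu(|x|\ge2)\le2\rho^2,\qquad
\langle\mu,|x|\ind_{|x|\ge4}\rangle\le\rho^3 .
\]
For such $\mu$ we have $0.98\le z_0/\rho\le1.02$ and $z_k=\rho\zeta_k+O(\rho^3)$.
So $r_1,r_2\le1.03$ and $\Omega=\rho\zeta_1+O(\rho^2)$. In particular,
\begin{equation}
\mu\text{ regular},\ \ \Theta(\mu)\ge1/64\quad\Longrightarrow\quad
|\Omega(\mu)|\ge\rho/70 .\label{om}
\end{equation}

\begin{lemma}\label{grow}
If $\mu$ is regular and $\Theta(\mu)\le1/32$, then
\[
\ell_\mu(F(\mu))\ge\rho^2\big(|\Theta(\mu)|/40-C_0\rho\big).
\]
\end{lemma}

\begin{proof}
The service part of $L_v\chi_k$ equals $-p_k$ for $|x|\le3$ and is bounded
elsewhere. Arrivals to queues of length $2$ or $3$ have total rate $O(\rho^3)$. So
\[
\langle F(\mu),\chi_k\rangle=-\langle\mu,p_k\rangle
+\sum_{j,l}\mu((j))\,v_l\,p_k(j,l)+O(\rho^3).
\]
Up to errors $O(\rho^2)$ in $\ell^1$, we have $\mu((j))=n_j$ and $v_l=n_{l-1}$.
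Moreover,
\[
p_k(j,l)=-\tfrac12(\omega^{kj}+\omega^{kl})
+\tfrac12(\omega^{kj}-\omega^{kl})\sin\varphi(l-j)
\]
changes by $O(\rho)$ when $l$ changes by $1$. Hence, up to $O(\rho^3)$, the double
sum equals
\[
\sum_{j,l}n_jn_l\,p_k(j,l)=-z_0z_k+\frac{z_{k-1}z_1-z_{k+1}\bar z_1}{2\mathrm i}.
\]
Write $\dot\zeta_k$ for $\zeta_k(F(\mu))$. When we add (\ref{zk}), the terms
$\langle\mu,p_k\rangle$ cancel, and
\[
\rho\dot\zeta_k=b_k(1-z_0)z_k+\frac{b_k}{2\mathrm i}(z_{k-1}z_1-z_{k+1}\bar z_1)+O(\rho^4).
\]
By (\ref{bk}) this means that
\begin{align*}
\dot\zeta_1&=b_1(1-z_0)\zeta_1
+\frac{\rho^2}4\Big(\frac{z_0}\rho\zeta_1-\zeta_2\bar\zeta_1\Big)+O(\rho^3),\\
\dot\zeta_2&=b_2(1-z_0)\zeta_2
+\frac{\rho^2}2\Big(\zeta_1^2-\frac{z_3}\rho\bar\zeta_1\Big)+O(\rho^3).
\end{align*}
Using (\ref{bk}) again, and $|\zeta_2|^2/r_2\ge r_2-\rho$, we find
\begin{align*}
\rho^{-2}\re(\bar e_1\dot\zeta_1)&\ge\big(0.245-\tfrac3{16}\big)r_1-\tfrac14r_1r_2-C\rho,\\
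\rho^{-2}\re(\bar e_2\dot\zeta_2)&\le-\tfrac9{16}r_2+1.03\,r_1+C\rho .
\end{align*}
Therefore
\[
\rho^{-2}\ell_\mu(F(\mu))\ge\frac{r_1}{40}+\Big(\frac9{16}-8r_1\Big)\frac{r_2}{32}-C_0\rho .
\]
If $\Theta\le1/32$, then $r_1\le2.03/32$, so that $\frac9{16}-8r_1\ge\frac1{40}$.
Finally, $r_1+r_2/32\ge|\Theta|$.
\end{proof}

\subsection{Oscillations of the NLMP}

We prove Theorem \ref{counter}(i). Let $\mu_0(|x|=k)=(1-\rho)\rho^k$, with all
customers in class $0$. The law of $|x|$ obeys the closed equation of an $M/M/1$
queue with arrival rate $\rho\varepsilon+(1-\varepsilon)\alpha$. So it does not
change in time, and $\mu_t$ is regular for all $t$.

Initially $\Theta=31/32+O(\rho)$. On the level $\Theta=1/32$ we have
$\zeta_1\ne0$, so $\Theta$ is differentiable there, and $\dot\Theta>0$ by Lemma
\ref{grow}. Hence $\Theta(\mu_t)\ge1/32$ for all $t$, and (\ref{om}) applies.

By (\ref{zk}), $\dot z_1=b_1\langle\mu_t,g_1\rangle$, where
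$\langle\mu_t,g_1\rangle=\Omega(\mu_t)+O(\rho^2)$. If $\mu_t$ converged, then
$\dot z_1$ would have a non-zero limit. This is impossible, since $z_1$ is
bounded. \ \rule{0.5em}{0.5em}

\subsection{Stationary states of the finite networks}

We prove Theorem \ref{counter}(ii). Lemma \ref{grow} says nothing about the
region $|\Theta|=O(\rho)$. We show that the noise carries the system across this
region more easily than the system can return to it.

The queue lengths in $G_M$ form a Jackson network with load $\rho$ at each node.
By Jackson's theorem \cite{J} it is positive recurrent, and its stationary queue
lengths are independent with law $(1-\rho)\rho^k$. So the empty configuration of
$G_M$ is positive recurrent, $\pi_M$ exists and is unique, and the lengths have
this product law under $\pi_M$.

\emph{Step 1: irregular states are rare.} By the binomial Chernoff bounds, the
first two conditions of regularity fail with probability at most
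$3e^{-\rho^2M/3}$. For the third one, take $s=\frac14\ln(1/\rho)$ and note that
\[
\E\exp\big(s|x^1|\ind_{|x^1|\ge4}\big)\le1+\sum_{k\ge4}\rho^{3k/4}\le1+2\rho^3 .
\]
Altogether,
\begin{equation}
\pi_M(\nu\text{ is not regular})\le
4\exp\Big(-\rho^3M\big(\tfrac14\ln\tfrac1\rho-2\big)\Big).\label{irr}
\end{equation}

\emph{Step 2: the jumps.} Let $\Lambda=\rho M$. From now on $o(1)$ refers to
$M\to\infty$ with $\rho$ fixed, and is uniform in $\nu$. For a transition
$\nu\to\nu+\Delta$ write $\ell=\ell_\nu(\Delta)$, and let $\sum^*$ denote the sum
over all transitions, weighted by their rates. The total rate is at most $2M$,
and every transition has $|\zeta_k(\Delta)|\le C/\Lambda$. For regular $\nu$ we
claim that
\begin{equation}
\textstyle\sum^*\ell=\ell_\nu(F(\nu))+o(1),\qquad
\dfrac{\rho^2}{48}\le\Lambda\sum^*\ell^2\le C_1\rho^2 .\label{var}
\end{equation}
The error in the first relation comes from the customers who return to their own
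copy, and such transitions have total rate at most $1$. External arrivals and
exits have total rate $O(\Lambda\rho^2)$. Transfers between servers have total
rate at most $2\Lambda$, and for them $|\ell|\le C\rho/\Lambda$. This gives the
upper bound. For an external arrival of class $j$,
\[
\Lambda\ell=\re(\bar e_1\omega^j)-\tfrac1{32}\re(\bar e_2\omega^{2j})+O(\rho).
\]
By orthogonality, the mean square of this expression over $j$ is at least $1/3$.
External arrivals have total rate $\Lambda\rho^2/16$, which gives the lower bound.

\emph{Step 3: the test function.} Put
\[
\xi=144(C_0+2)\rho,\qquad y_1=80\big((C_0+2)\rho+C_1\xi\big).
\]
Let $\Phi$ be the continuous function which vanishes on $(-\infty,-y_1]$, has
slope $\xi$ on $[-y_1,y_1]$, and is affine on $[y_1,\infty)$ with $\Phi(1/64)=0$.
Then $|\Phi'|\le\xi$ and $\max\Phi=2\xi y_1\le C_2\rho^2$. Also $\Phi\ge0$ on
$(-\infty,1/64]$, and $\Phi\le\Phi(1/32)<0$ on $[1/32,\infty)$. Define the
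increasing function
\[
H(y)=\int_0^ye^{\Lambda\Phi(s)}\,ds .
\]
Since $\xi\Lambda|\ell|\le C\xi\le1$, we always have
\[
e^{-\Lambda\Phi(\Theta)}\big(H(\Theta+\ell)-H(\Theta)\big)\ge\ell-\xi\Lambda\ell^2 .
\]
If $|\Theta|\le y_1/2$ and $M$ is large, the left-hand side equals
$(e^{\xi\Lambda\ell}-1)/(\xi\Lambda)$, which is at least
$\ell+\xi\Lambda\ell^2/3$. The last term of (\ref{lin}) is at most
$C/(\rho\Lambda^2)$, so its total contribution to
$e^{-\Lambda\Phi(\Theta)}\mathcal L_MH(\Theta)$ is $o(1)$.

Now let $\nu$ be regular, with $\Theta\le1/32$. By Lemma \ref{grow} and (\ref{var}),
\[
e^{-\Lambda\Phi(\Theta)}\mathcal L_MH(\Theta)\ge o(1)+\rho^2\cdot
\begin{cases}
\xi/144-C_0\rho, & |\Theta|\le y_1/2,\\
y_1/80-C_0\rho-C_1\xi, & |\Theta|>y_1/2 .
\end{cases}
\]
In both cases the right-hand side is $2\rho^3+o(1)$, which exceeds $\rho^3$ for
large $M$. For an arbitrary $\nu$, the bounds on the total rate and on the jumps
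give $|\mathcal L_MH(\Theta)|\le C\rho^{-1}e^{\Lambda\Phi(\Theta)}$.

\emph{Step 4: conclusion.} The function $H(\Theta)$ grows at most linearly in the
number of customers, and the jump rates are bounded. Hence
$\E_{\pi_M}\mathcal L_MH(\Theta)=0$. By Step 3,
\begin{multline*}
\rho^3\,\pi_M(\nu\text{ is regular},\ \Theta\le1/64)\\
\le C\rho^{-1}\Big(e^{\Lambda\Phi(1/32)}
+e^{C_2\rho^3M}\pi_M(\nu\text{ is not regular})\Big).
\end{multline*}
If $\frac14\ln\frac1\rho>C_2+2$, the right-hand side tends to zero by
(\ref{irr}). Together with (\ref{irr}) and (\ref{om}), this proves that
$\pi_M(|\Omega(\nu)|\ge\rho/70)\to1$.

Finally, let $\phi(x)=\omega^j$ if $x=(j)$, and $\phi(x)=0$ if $|x|\ne1$. The
measure $\pi_M$ is invariant under rotations of the classes and permutations of
the copies. So $\E\phi(x^1)=0$, whereas
\[
\E\,\phi(x^1)\overline{\phi(x^2)}=\E|\Omega(\nu)|^2+O(1/M)\ge(\rho/70)^2-o(1).
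\]
The two servers remain correlated as $M\to\infty$. \ \rule{0.5em}{0.5em}

\end{document}
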